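\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\ve}{\varepsilon}
\newcommand{\cin}{c^{\rm in}}

\begin{document}

\begin{center}
\LARGE\textbf{Non-uniqueness and random kinetic limits for the Smoluchowski coagulation-diffusion equation}

\vspace{0.2in}
\small Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Solutions of the coagulation-diffusion equation are shown not to be determined by integrable initial data, in every dimension $d\ge3$.
This is so even when all particles have the same diffusivity and the coagulation kernel lies between two positive constants.
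One initial state, bounded by a multiple of $|x|^{-2}$, gives rise to a continuum of mass-conserving solutions, all smooth at positive times.
The singularity is critical: uniqueness holds for data in $L^{d/2}$ and for small multiples of $|x|^{-2}$.
The non-uniqueness is also realized by the microscopic dynamics.
For a system of coagulating Brownian particles in the Boltzmann--Grad scaling, started from Poisson data, every limit point of the empirical measure is a random solution with non-degenerate law.
\end{abstract}

\section{Introduction}\label{I}
Smoluchowski's theory replaces a large population of diffusing and coalescing particles by a family of concentrations, one for each mass, which obey a closed system of equations.
Two things are expected of such a description.
The initial concentrations should determine the later ones, and the random particle system should follow them when the number of particles is large.
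Both have been proved in many cases where the initial concentrations are bounded.
Global solutions exist, however, as soon as the total mass is finite.
We show that, in this natural class, both expectations are false.
The failure owes nothing to gelation or to degenerate diffusion, since the rates in our example are bounded and the diffusivity is constant.

The mechanism is a chain of switches.
Particles fall into three classes, each of which absorbs the next, in cyclic order.
They start on a sequence of shells which shrink geometrically to the origin, each shell carrying the class which absorbs the shell outside it.
If a shell survives, then it spreads out and almost destroys its outer neighbour.
If it has itself been destroyed, then the neighbour survives.
So survival and destruction alternate along the chain.
As there is no innermost shell, the equation cannot decide between the even shells and the odd ones.
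A particle system does have an innermost occupied shell, but its index is random.

Section \ref{SOL} defines solutions and proves uniqueness for number densities in $L^{d/2}$.
The initial state is constructed in Section \ref{HF}, and earlier work is discussed in Section \ref{RW}.
The main results are Theorem \ref{T1}, which gives a continuum of solutions for an open set of kernels, and Theorem \ref{T2}, which shows that the law of large numbers fails for the particle system along every subsequence.
Our kernels are constructed for the purpose.
We do not decide whether uniqueness can fail for the Einstein--Smoluchowski kernel.

We now fix the framework.
Throughout, $d\ge3$ and masses take values in $\N=\{1,2,\dots\}$.
The equation for the concentrations $c=(c_m)_{m\in\N}$ on $[0,\infty)\times\R^d$ is
\begin{equation}\label{CD}
\dot c_m=\tfrac12a(m)\Delta c_m+Q_m(c),\qquad
Q_m(c)=\tfrac12\sum_{j+l=m}k(j,l)c_jc_l-c_m\sum_{l}k(m,l)c_l.
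\end{equation}
We assume that the kernel $k$ is symmetric, non-negative and bounded, and that the diffusivity $a$ is non-increasing, with $a(1)=1$ and $\underline a=\inf a>0$.
Write $|c|=\sum_m|c_m|$, and $\|c\|_p$ for the norm of $|c|$ in $L^p(\R^d)$.
The number density is $u=|c|$ and the mass density is $\rho=\sum_mmc_m$.
Note that
\begin{equation}\label{LIP}
|Q(c)-Q(c')|\le\tfrac32\|k\|_\infty(|c|+|c'|)\,|c-c'|.
\end{equation}
Set $p_t(x)=(2\pi t)^{-d/2}e^{-|x|^2/2t}$ and let $P_t$ be convolution with $p_t$.

Here is the basic kernel. Class indices $i$ are read modulo $3$.
Set $(m_0,m_1,m_2)=(15,10,6)$ and define {\em class $i$} to be the set
$$
E_i=\{m_i+lm_{i-1}:l=0,1,2,\dots\}.
$$
The classes are disjoint, because $E_0$ consists of odd multiples of $3$, while $E_1$ consists of multiples of $5$ not divisible by $3$, and $E_2$ of even numbers not divisible by $5$.
Call a particle {\em fresh} if its mass is $m_0$, $m_1$ or $m_2$.
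Define
\begin{equation}\label{K0}
k_0(m,m')=k_0(m',m)=1\quad\text{if $m\in E_i$ and $m'=m_{i-1}$ for some $i$,}
\end{equation}
and set $k_0=0$ on all other pairs.
In \eqref{K0} we call $m$ the {\em predator} and $m'$ the {\em prey}.
Thus a particle of class $i$ can absorb a fresh particle of class $i-1$.
It then remains in class $i$ but is no longer fresh, so it cannot itself be absorbed.

\section{Solutions and their properties}\label{SOL}
An {\em initial state} is a non-negative measurable $c(0)$ with $\rho_0\in L^1(\R^d)$.
A non-negative measurable family $c$ is a {\em solution} if, for all $m$ and $t$, both terms of $Q_m(c)$ are integrable over $[0,t]\times\R^d$ and
\begin{equation}\label{MILD}
c_m(t)=P_{a(m)t}c_m(0)+\int_0^tP_{a(m)(t-s)}Q_m(c(s))\,ds.
\end{equation}
This is the notion used in \cite{HR2}.
The first estimate below is a form of one found in \cite{HR2,N14}.

\begin{proposition}\label{P1}
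Every solution satisfies $u_t\le\underline a^{-d/2}P_tu_0$.
If $a\equiv1$, then also $\rho_t\le P_t\rho_0$.
\end{proposition}
\begin{proof}
If $h\ge0$ is subadditive and finitely supported, then $\sum_mh(m)Q_m(c)\le0$.
For fixed $t$, $x$ and $R$, the function $h(m)=1_{\{m\le R\}}a(m)^{d/2}p_{a(m)t}(x)$ is non-increasing, hence subadditive, and is at most $p_t(x)$.
Multiply \eqref{MILD} by $a(m)^{d/2}$, sum over $m\le R$ and let $R\to\infty$ to obtain the first bound.
For the second, use $h(m)=m1_{\{m\le R\}}$.
\end{proof}

\begin{proposition}\label{P2}
There is a constant $\chi>0$, depending only on $d$, $\underline a$ and $\|k\|_\infty$, with the following property.
If $u_0\le\chi|x|^{-2}+g$ for some $g\in L^{d/2}(\R^d)$, then there is at most one solution starting from $c(0)$.
\end{proposition}
\begin{proof}
We use the weighted norms of Weissler \cite{We}.
Let $c,c'$ be solutions and set $D=|c-c'|$.
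By \eqref{LIP}, Proposition \ref{P1} and the bound $p_{a(m)t}\le\underline a^{-d/2}p_t$,
\begin{equation}\label{DIF}
D_t\le CP_tu_0,\qquad D_t\le C\int_0^tP_{t-s}(D_s\,P_su_0)\,ds.
\end{equation}
Take $r=3d/4$, so that $r\ge2$, and set $\|f\|_*=\sup_{t\le\tau}t^{1/3}\|f_t\|_r$.
By scaling, $t^{1/3}\|P_t|x|^{-2}\|_r$ is a finite constant.
By approximation of $g$ in $L^{d/2}$, we have $t^{1/3}\|P_tg\|_r\to0$ as $t\to0$.
Hence $\|P_\cdot u_0\|_*\le C\chi$ for small $\tau$, and $\|D\|_*<\infty$.
Now $P_t$ has norm at most $Ct^{-2/3}$ from $L^{r/2}$ to $L^r$, and $\int_0^t(t-s)^{-2/3}s^{-2/3}ds=Ct^{-1/3}$.
So \eqref{DIF} gives $\|D\|_*\le C\chi\|D\|_*$.
For small $\chi$ this forces $D=0$ on $[0,\tau]$.
Since $P_su_0$ is bounded for $s\ge\tau$, Gronwall's lemma in $L^1$ completes the proof.
\end{proof}

From now on, $a\equiv1$.
Suppose that $u_0$ is bounded.
Since $Q$ is a bounded quadratic map on $\ell^1$, Picard iteration in $(L^1\cap L^\infty)(\R^d;\ell^1)$ gives a unique local solution.
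It is non-negative, as one sees on adding a large multiple of $c$ to both sides of \eqref{CD}, and it is global by Proposition \ref{P1}.
It is smooth for $t>0$ by the usual bootstrap.
We denote it by $\Theta_tc(0)$.
By \eqref{LIP} and Gronwall's lemma,
\begin{equation}\label{FLOW}
\|\Theta_tc-\Theta_tc'\|_1\le e^{Ct}\|c-c'\|_1,
\end{equation}
where $C$ depends only on $\|k\|_\infty$ and on a bound for $\|c\|_\infty$ and $\|c'\|_\infty$.

Say that an initial state is {\em critical} if $\rho_0\le C|x|^{-2}1_{\{|x|\le2\}}$ for some $C<\infty$.
Set $H_t=P_t\rho_0$.
Recall that $P_t|x|^{-2}\le C(t+|x|^2)^{-1}$, and note that $\|H_t\|_2^2=\int\rho_0H_{2t}\,dx$.
So, for a critical state,
\begin{equation}\label{H}
H_t(x)\le\frac C{t+|x|^2},\qquad\int_0^T\|H_t\|_2^2\,dt\le C\int_{|x|\le2}\frac{\log(1+2T|x|^{-2})}{|x|^2}\,dx<\infty.
\end{equation}

\begin{proposition}\label{P3}
Let $c(0)$ be critical.
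Then every solution starting from $c(0)$ is smooth for $t>0$ and satisfies $\rho_t=P_t\rho_0$.
Moreover, if $c^L$ are solutions with $c^L(0)\le c(0)$ and $\|c^L(0)-c(0)\|_1\to0$, then a subsequence converges, in $\|\cdot\|_1$ for each $t$, to a solution starting from $c(0)$.
\end{proposition}
\begin{proof}
A solution is bounded for $t\ge\tau>0$, hence smooth.
Also $\sum_mm|Q_m(c)|\le2\|k\|_\infty H^2$, which is integrable by \eqref{H}.
So we may multiply \eqref{MILD} by $m$ and sum, and the collision terms cancel.

The functions $c^L_m$ and $Q_m(c^L)$ are bounded uniformly in $L$ for $t\ge\tau$.
Hence the $c_m^L$ are equicontinuous on compact subsets of $(0,\infty)\times\R^d$, and a subsequence converges pointwise for every $m$.
We have $\sum_{m>R}c_m^L\le H/R$ and $|Q(c^L)|\le CH^2$.
Dominated convergence now gives the convergence in $\|\cdot\|_1$ and allows us to pass to the limit in \eqref{MILD}.
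\end{proof}

\section{Heat flow from nested shells}\label{HF}
Fix a smooth probability density $\beta$ supported in $\{1\le|x|\le2\}$.
We use two parameters, a large number $A$ and a small number $\theta$, where $1/\theta$ is an integer greater than $401$.
For $j\in\Z$, set
$$
\beta_j(x)=A\theta^{2-d-2j}\beta(\theta^{-j}x),\qquad M_j=\int\beta_j\,dx=A\theta^{(j-1)(d-2)},\qquad t_j=\theta^{2j-1}.
$$
In particular, $M_1=A$, $t_1=\theta$ and $t_0=1/\theta$.
By {\em shell $j$} we mean a population of fresh particles of class $j$ with density $\beta_j$.
Our initial state consists of all the shells $j\ge0$:
\begin{equation}\label{CIN}
\cin_{m_i}=\sum_{j\ge0,\ j\equiv i\ ({\rm mod}\ 3)}\beta_j,\qquad\cin_m=0\ \text{ for }m\notin\{6,10,15\}.
\end{equation}
The shells have disjoint supports and $\sum_{j\in\Z}\beta_j\le CA\theta^{2-d}|x|^{-2}$.
So $\cin$ is critical, and it belongs to $L^p$ for all $p<d/2$.
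We will tell solutions apart by the quantity
$$
\Lambda(c)=\frac1{M_0}\int_{\R^d}\sum_{m\in E_0}c_m(t_0,x)\,dx.
$$

The scaling $c\mapsto\theta^{2n}c(\theta^{2n}t,\theta^nx)$ preserves \eqref{CD} and takes $\beta_j$ and $t_j$ to $\beta_{j-n}$ and $t_{j-n}$.
So it will suffice to study the action of shell $1$ on shell $0$, provided we allow for shells of negative index.
The first lemma will show that all other shells are negligible in this interaction.

\begin{lemma}\label{L1}
Set $R_t=\sum_{j\in\Z\setminus\{0,1\}}P_t\beta_j$ and let $b$ be a probability density supported in $\{|x|\le3\}$.
For fixed $A$, as $\theta\to0$, we have, uniformly in $b$,
\begin{equation}\label{E1}
\int_\theta^{1/\theta}\!\int_{\R^d}R_t\,P_tb\,dx\,dt\to0.
\end{equation}
If also $b\le\|\beta\|_\infty$, then, uniformly in $b$, and for a constant $C_0$ depending only on $d$ and $\beta$,
\begin{equation}\label{E2}
\int_0^\infty\|P_tb\|_\infty\,dt\le C_0,\qquad\int_0^{1/\theta}\!\int_{\R^d}R_t\,P_tb\,dx\,dt\to0.
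\end{equation}
\end{lemma}
\begin{proof}
The first part of \eqref{E2} follows from $\|P_tb\|_\infty\le\min\{\|b\|_\infty,(2\pi t)^{-d/2}\}$.
The shells $j\ge2$ have total integral at most $2A\theta^{d-2}$.
So they contribute at most $2C_0A\theta^{d-2}$ to the second integral in \eqref{E2}, and at most
$$
2A\theta^{d-2}\int_\theta^\infty(2\pi t)^{-d/2}dt\le CA\theta^{(d-2)/2}
$$
to \eqref{E1}.
The remaining shells satisfy $\sum_{j\le-1}\beta_j\le\|\beta\|_\infty A\theta^{4-d}1_{\{|x|\ge1/\theta\}}$.
For $t\le1/\theta$, their contribution to the integral over $\R^d$ is
$$
\int b\,P_{2t}\sum_{j\le-1}\beta_j\,dx\le\|\beta\|_\infty A\theta^{4-d}\int_{|x|\ge1/\theta-3}p_{2t}(x)\,dx\le CA\theta^{4-d}e^{-1/(C\theta)}.
$$
This tends to $0$ even when multiplied by $1/\theta$.
\end{proof}

The second lemma bounds the chance of escaping from a Gaussian cloud of predators.
What matters is that the exponent $4/3$ is greater than $1$.
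Set
$$
I=[12,13]\cup[400,401],\qquad q(t,x)=1_I(t)\exp\{-3|x|^2/5t\}.
$$

\begin{lemma}\label{L2}
There are constants $c_1>0$ and $C_1<\infty$, depending only on $d$, such that
\begin{equation}\label{E3}
p_{t-s}(x-\xi)\ge c_1q(t,x),\qquad t\in I,\quad0\le s\le1,\quad|\xi|\le2,
\end{equation}
and such that, for a Brownian motion $B$ with initial density $\beta$, and all $\lambda>0$,
\begin{equation}\label{E4}
\E\exp\Big\{-\lambda\int_Iq(t,B_t)\,dt\Big\}\le C_1\lambda^{-4/3}.
\end{equation}
\end{lemma}
\begin{proof}
For \eqref{E3}, use $|x-\xi|^2\le\frac{11}{10}|x|^2+11|\xi|^2$ and note that $\frac{11}{20(t-1)}\le\frac3{5t}$ for $t\ge12$.
For \eqref{E4}, apply Jensen's inequality on each of the two intervals of $I$, followed by $e^{-z}\le z^{-2/3}$.
This bounds the left side by
$$
\lambda^{-4/3}\sup_{s\in[12,13],\ t\in[400,401]}\E\exp\Big\{\frac25\Big(\frac{|B_s|^2}s+\frac{|B_t|^2}t\Big)\Big\}.
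$$
Given $B_0$, the vector $(B_s/\sqrt s,B_t/\sqrt t)$ is Gaussian with bounded mean.
The eigenvalues of its covariance are $1\pm\sqrt{s/t}\le6/5$.
Since $\frac25\cdot\frac65<\frac12$, the supremum is finite.
\end{proof}

\section{Related work}\label{RW}
Lauren\c cot and Mischler obtained global weak solutions for integrable data, in bounded domains, for discrete masses in \cite{LM1} and for continuous masses in \cite{LM2}.
Their method is compactness in $L^1$, which leaves uniqueness undecided.
Ca\~nizo, Desvillettes and Fellner \cite{CDF} proved mass conservation for data in $L^2$.
Our initial state is in $L^2$ when $d\ge5$.

The known uniqueness theorems require more of the data.
Hammond and Rezakhanlou \cite{HR2} proved uniqueness among solutions with bounded second moment, and gave conditions under which this bound holds; see also \cite{Re}.
Norris \cite{N14} proved existence, uniqueness and mass conservation for measure solutions on general type spaces.
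Our example satisfies his hypotheses except for the pointwise bound $\mu_0(dx,dy)\le dx\otimes\mu_0^*(dy)$ on the initial measure, which therefore cannot be dropped.
His strong solutions have $\int_0^t\|u_s\|_\infty ds<\infty$, and ours have $\|u_s\|_\infty\le C/s$.
For classical solutions, see Amann \cite{Am} and the recent papers of Bouton \cite{Bo} and Shindin \cite{Sh}.
We know of no earlier example of non-uniqueness for a coagulation equation with bounded kernel.

The idea of an infinite chain in which even and odd terms compete is taken from Norris's example \cite{N99} of non-uniqueness in the spatially homogeneous equation.
That example needs rapidly growing rates, and without space a bounded kernel always gives uniqueness.
Here the growing rates are supplied by concentration in space, and the chain is folded onto three initial masses.
The scalar equation $\dot u=\frac12\Delta u-u^2$ is well posed in $L^1$ by monotonicity \cite{BF}, so the effect is specific to systems.
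Non-uniqueness at critical scaling is familiar for heat equations with a source \cite{HW}.
In kinetic theory, non-uniqueness of renormalized solutions to the Boltzmann equation has recently been announced \cite{OA}.

Deterministic kinetic limits for Brownian particles were proved by Lang and Nguyen \cite{LN}, Sznitman \cite{Sz} and Hammond and Rezakhanlou \cite{HR1}.
The introduction to \cite{HR2} raises the possibility that, in the absence of uniqueness, a particle system could follow several solutions, each with positive probability, and describes this as very peculiar.
Theorem \ref{T2} shows that it happens.
Siegmund-Schultze and Wagner \cite{SW} predicted random limits after gelation in a two-site model, where the cause is a giant particle.
Randomness which survives the removal of noise is called spontaneous stochasticity in fluid mechanics; see \cite{Ma} for cascade models.

\section{Non-uniqueness}\label{NU}
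Recall that $a\equiv1$, and that $k_0$ and $\cin$ are defined in \eqref{K0} and \eqref{CIN}.

\begin{theorem}\label{T1}
Let $d\ge3$. Choose $A$ sufficiently large, then $\theta$ sufficiently small, and then $\delta>0$ sufficiently small.
Let $k$ be any kernel with $\|k-k_0\|_\infty\le\delta$.
Then, for every $\lambda\in[1/5,2/5]$, there is a global solution $c$ of \eqref{CD} starting from $\cin$ such that $\Lambda(c)=\lambda$.
Moreover,
\begin{itemize}
\item[{\rm(i)}] each of these solutions is smooth for $t>0$ and satisfies $\rho_t=P_t\rho_0\le C/(t+|x|^2)$,
\item[{\rm(ii)}] each is a limit of solutions whose initial states are smooth, have compact support, and converge to $\cin$ in $L^p$ for all $p\in[1,d/2)$,
\item[{\rm(iii)}] any two of them differ at every time $t\in(0,t_0]$.
\end{itemize}
\end{theorem}

If $c$ is a solution for $k$, then $\delta c$ is a solution for $k/\delta$.
So uniqueness also fails for the kernel $1+k_0/\delta$, which takes just two values, both positive.
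By Proposition \ref{P2}, the exponent $d/2$ is sharp.
By (ii), no selection rule can restore uniqueness if it admits smooth solutions and is closed under such limits.

The proof rests on a lemma about finitely many shells.
Fix $L\ge0$ and let $c$ be the bounded solution starting from the shells $0,\dots,L$.
Write $w_i=\sum_{m\in E_i}c_m$ for the density of class $i$, and $f_i=c_{m_i}$ for its fresh part.
For $k=k_0$, the pair $(\pi,\sigma)=(f_i,w_i-f_i)$ satisfies
\begin{equation}\label{LIN}
\dot\pi=\tfrac12\Delta\pi-(w_{i+1}+f_{i-1})\pi,\qquad\dot\sigma=\tfrac12\Delta\sigma+f_{i-1}\pi.
\end{equation}
For general $k$, the same holds with additional source terms, whose moduli have sum at most $\frac32\delta u^2$.
We regard \eqref{LIN} as a linear system with given bounded coefficients.
It preserves positivity, and $\omega=\pi+\sigma$ satisfies $\dot\omega=\frac12\Delta\omega-w_{i+1}\pi$.

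For $0\le j\le L$, let $(\pi_j,\sigma_j)$ be the solution of \eqref{LIN}, with $i\equiv j$, starting from $(\beta_j,0)$.
Set $\omega_j=\pi_j+\sigma_j$, and set $\omega_j=0$ for other values of $j$.
By linearity and positivity,
\begin{equation}\label{DEC}
0\le\omega_j(t)\le P_t\beta_j,\qquad\Big|w_i-\sum_{j\equiv i}\omega_j\Big|\le e,\qquad e(t):=\frac32\delta\int_0^tP_{t-s}(u_s^2)\,ds.
\end{equation}
Define the surviving fraction of shell $j$, and a threshold, by
$$
z_j=\|\omega_j(t_j)\|_1/M_j,\qquad\eta=A^{-7/6}.
$$

\begin{lemma}\label{L3}
For $A$, $\theta$ and $\delta$ as in Theorem \ref{T1}, for all $L$ and all $n\in\{0,\dots,L\}$,
$$
z_{n+1}\le\eta\ \Longrightarrow\ z_n\ge\tfrac12,\qquad z_{n+1}\ge\tfrac12\ \Longrightarrow\ z_n\le\eta.
$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T1}]
Since $z_{L+1}=0$, Lemma \ref{L3} gives $z_0\ge1/2$ when $L$ is even and $z_0\le\eta$ when $L$ is odd.
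Let $H$ be the function in \eqref{H} for the state $\cin$.
By \eqref{DEC},
$$
|\Lambda(c)-z_0|\le\frac1{M_0}\Big(\sum_{j\ge3}M_j+\frac32\delta\int_0^{t_0}\|H_s\|_2^2\,ds\Big).
$$
We may assume that the right side and $\eta$ are both at most $1/10$.
Then $\Lambda(c)\ge2/5$ for even $L$, and $\Lambda(c)\le1/5$ for odd $L$.

Now start from the shells $0,\dots,L$ together with $s$ times shell $L+1$, where $s\in[0,1]$.
By \eqref{FLOW}, the resulting value of $\Lambda$ is continuous in $s$.
So, given $\lambda\in[1/5,2/5]$, we can choose $s$ to obtain a solution $c^L$ with $\Lambda(c^L)=\lambda$.
We have $c^L(0)\le\cin$, and $c^L(0)\to\cin$ in $L^p$ for $1\le p<d/2$.
By Proposition \ref{P3}, a subsequence converges to a solution $c$ starting from $\cin$, with $\Lambda(c)=\lambda$, for which (i) and (ii) hold.
Finally, two solutions which agree at a time $t>0$ agree afterwards, because they are then bounded. This proves (iii).
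\end{proof}

\begin{proof}[Proof of Lemma \ref{L3}]
After scaling and a cyclic relabelling of the classes, we may take $n=0$, with shells now indexed by a finite subset of $\Z$ containing $0$.
Write $o(1)$ for a quantity which, for fixed $A$, can be made arbitrarily small by taking first $\theta$ and then $\delta$ small, uniformly in this subset and in $k$.

We deal first with the term $e$.
In this paragraph $C$ may depend on $A$ and $\theta$.
We have $u_s(x)\le C(s+|x|^2)^{-1}$, so $\int_0^{t_0}u_s^2\,ds\le C|x|^{-2}$.
Also, for $b=\beta$ or $b=\beta_1$, we have $P_rb(x)\le Ce^{-|x|^2/C}$ for $r\le2t_0$.
Hence
\begin{equation}\label{ERR}
\int_0^{t_0}\!\!\int e\,P_tb\,dx\,dt=\frac32\delta\int_0^{t_0}\!\!\int u_s^2\int_s^{t_0}P_{2t-s}b\,dt\,dx\,ds\le C\delta\int\frac{e^{-|x|^2/C}}{|x|^2}\,dx=o(1).
\end{equation}

By \eqref{DEC}, both $|w_1-\omega_1|$ and $w_2$ are at most $R+e$, where $R$ is as in Lemma \ref{L1}.
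Let $B$ be a Brownian motion with initial density $\beta$.
Since $f_2\le w_2$, we see from \eqref{E2} and \eqref{ERR} that
$$
\E\int_0^{t_0}(|w_1-\omega_1|+f_2)(t,B_t)\,dt=o(1).
$$
On the other hand, by \eqref{LIN} and the Feynman--Kac formula,
$$
\frac{\|\pi_0(t_0)\|_1}{M_0}=\E\exp\Big\{-\int_0^{t_0}(w_1+f_2)(t,B_t)\,dt\Big\},\qquad
\frac{\|\sigma_0(t_0)\|_1}{M_0}\le\E\int_0^{t_0}f_2(t,B_t)\,dt.
$$
Therefore
\begin{equation}\label{FK}
z_0=\E\exp\Big\{-\int_0^{t_0}\omega_1(t,B_t)\,dt\Big\}+o(1).
\end{equation}

Suppose that $z_1\le\eta$.
The norm $\|\omega_1(t)\|_1$ is non-increasing, is at most $A$, and equals $Az_1$ at $t=\theta$.
So, by \eqref{E2},
$$
\E\int_0^{t_0}\omega_1(t,B_t)\,dt\le\theta A\|\beta\|_\infty+C_0A\eta.
$$
Then \eqref{FK} gives $z_0\ge1-C_0A^{-1/6}-o(1)\ge1/2$.

Suppose instead that $z_1\ge1/2$.
For $\theta\le t\le t_0$, we can write $\omega_1(t)=P_{t-\theta}\omega_1(\theta)-r(t)$, where $r\ge0$ and, by \eqref{E1} and \eqref{ERR},
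$$
\|r(t)\|_1\le\int_\theta^{t_0}\!\!\int w_2\,P_s\beta_1\,dx\,ds=o(1).
$$
The function $\omega_1(\theta)$ has integral at least $A/2$.
It is dominated by $P_\theta\beta_1$, whose integral outside the unit ball is $o(1)$.
So $\omega_1(\theta)$ has integral at least $A/4$ over the unit ball, and \eqref{E3} gives $\omega_1\ge\frac14c_1Aq-r$ for $t\in I$.
By \eqref{FK}, \eqref{E4} and \eqref{E2},
$$
z_0\le C_1(c_1A/4)^{-4/3}+C_0\sup_{t\in I}\|r(t)\|_1+o(1).
$$
For large $A$ the first term is at most $\eta/2$, so $z_0\le\eta$.
\end{proof}

\section{Random kinetic limits}\label{KL}
We now consider coagulating Brownian particles with interaction range $\ve\in(0,1]$.
For a standard Brownian motion $W$ from $0$ and $T\in[0,\infty]$, set
$$
\psi_T(w)=\E\exp\Big\{-\int_0^T1_{\{|w+\sqrt2W_t|\le1\}}dt\Big\},\qquad\kappa=\int_{|w|\le1}\psi_\infty(w)\,dw.
$$
By transience, $\kappa>0$.
We impose the Boltzmann--Grad relation $N=\ve^{2-d}/\kappa$.

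Given an initial state $c(0)$, the particles of mass $m$ are placed according to a Poisson process of intensity $Nc_m(0,x)dx$, independently for different $m$.
They then perform independent standard Brownian motions.
Two particles of masses $m$ and $m'$ at distance at most $\ve$ coagulate at rate $\ve^{-2}k_0(m,m')$, and the product takes the position of the predator.\footnote{This is a variant of the model in \cite{HR1}, where the initial number of particles is fixed and the product takes the position of a randomly chosen parent.}
Let $\mu_t^\ve$ be the measure on $\R^d\times\N$ which gives weight $1/N$ to each particle present at time $t$.
We view $\mu^\ve=(\mu_t^\ve)_{t\in\Q_+}$ as a random element of a countable product of spaces of finite measures, each with the weak topology.
We identify concentrations with the measures of which they are densities, and note that $\Lambda$ extends to a continuous function on this product.

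\begin{theorem}\label{T2}
Let $d\ge3$. Choose $A$ sufficiently large and then $\theta$ sufficiently small, and start the particle system from $\cin$.
Then the laws of $\mu^\ve$ are tight, and every limit point as $\ve\to0$ is the law of a random solution $c$ of \eqref{CD}, with kernel $k_0$, starting from $\cin$.
Moreover there is a constant $p>0$ such that, for every limit point,
$$
\PP(\Lambda(c)\ge2/5)\ge p,\qquad\PP(\Lambda(c)\le1/5)\ge p.
$$
In particular, there is no sequence $\ve\to0$ along which $\mu^\ve$ has a deterministic limit.
\end{theorem}

Although $c(0)$ is deterministic, $c(t)$ is non-degenerate for every $t\in(0,t_0]$, since $c(t_0)=\Theta_{t_0-t}c(t)$.

We use the following construction.
Give each initial particle $\alpha$ a Brownian path $B^\alpha$, defined for all time.
Conditionally on the paths, give each pair an independent Poisson process of {\em contacts}, of rate $\ve^{-2}1\{|B_t^\alpha-B_t^{\alpha'}|\le\ve\}$.
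At a contact, if both particles are still present and form a predator--prey pair, then the prey is removed and its mass is added to the predator.
Other contacts have no effect.
Write $\cF_t$ for the $\sigma$-algebra generated by the initial masses and the paths and contacts up to time $t$.

For paths $\gamma,\gamma'$ and a set of times $U$, the mean number of contacts in $U$ is
$$
X_U(\gamma,\gamma')=\ve^{-2}\int_U1\{|\gamma_t-\gamma'_t|\le\ve\}\,dt.
$$
Let $\varphi_\ve$ be the uniform probability density on $\{|x|\le\ve\}$, and let $v$ be the volume of the unit ball divided by $\kappa$.
If $B$ is a Brownian motion with initial law $b$, then, for every fixed path $\gamma$,
\begin{equation}\label{X}
\E X_U(B,\gamma)=\frac vN\int_U(\varphi_\ve*P_tb)(\gamma_t)\,dt.
\end{equation}

The theorem follows from two lemmas, which are proved afterwards.

\begin{lemma}\label{L4}
For any critical initial state, the laws of $\mu^\ve$ are tight, and every limit point as $\ve\to0$ is the law of a random solution with kernel $k_0$ starting from that state.
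\end{lemma}

With Proposition \ref{P2}, this shows that the law of large numbers does hold when $\cin$ is replaced by a small multiple of itself.

Let $Z_j$ be the number of particles from shell $j$ which are present at time $t_j$, divided by $NM_j$.

\begin{lemma}\label{L5}
For $A$ and $\theta$ as in Theorem \ref{T2}, there is a constant $C_2<\infty$ with the following property.
Start the particle system from the shells $0,\dots,L$, and let $n\in\{0,\dots,L\}$ satisfy $\ve\theta^{-n}\le1$.
Then, with probability at least $1-C_2(\ve\theta^{-n})^{d-2}$,
$$
Z_{n+1}\le\eta\ \Longrightarrow\ Z_n\ge\tfrac12,\qquad Z_{n+1}\ge\tfrac12\ \Longrightarrow\ Z_n\le\eta.
$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T2}]
Choose $\ve_0\le1$ so that $C_2\sum_{l\ge0}(\ve_0\theta^l)^{d-2}\le1/2$.
For $\ve\le\theta\ve_0$, let $L^*\ge1$ be the largest integer with $\ve\theta^{-L^*}\le\ve_0$.
Then $\ve\theta^{-L^*}>\theta\ve_0$, so the mean number of particles in the shells $j\ge L^*$ is at most
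$$
2NM_{L^*}=2\kappa^{-1}A\theta^{2-d}(\ve\theta^{-L^*})^{2-d}\le C_3:=2\kappa^{-1}A(\theta^2\ve_0)^{2-d}.
$$
Take $L=L^*$ or $L=L^*-1$.
With probability at least $e^{-C_3}$, all shells $j>L$ are empty.
Conditionally on this event, we have the system started from the shells $0,\dots,L$.
By the choice of $\ve_0$, the implications in Lemma \ref{L5} then hold for all $n\le L$ with probability at least $1/2$.
In that case $Z_0\ge1/2$ if $L$ is even, and $Z_0\le\eta$ if $L$ is odd.

Both parities are available.
So, with $p=e^{-C_3}/2$, which does not depend on $\ve$,
$$
\PP(Z_0\ge1/2)\ge p,\qquad\PP(Z_0\le\eta)\ge p.
$$
Now $\Lambda(\mu^\ve)-Z_0$ is non-negative and is at most the number of particles in the shells $j\ge1$ divided by $NM_0$.
This ratio converges in probability to a constant not exceeding $2\theta^{d-2}<1/10$, and we may assume that $\eta\le1/10$.
The sets $\{\Lambda\ge2/5\}$ and $\{\Lambda\le1/5\}$ are closed, so the result follows from Lemma \ref{L4} and the portmanteau theorem.
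\end{proof}

\begin{proof}[Proof of Lemma \ref{L5}]
The scaling in Section \ref{HF} takes the system to one of the same form, with $\ve\theta^{-n}$ in place of $\ve$.
So we may take $n=0$, with shells indexed by a finite subset of $\Z$ containing $0$.
Call the shells $j\ne0,1$ {\em remote}.
Say that an event is {\em likely} if it fails with probability $O(1/N)$, where the constant depends only on $d$, $\beta$, $A$ and $\theta$.
Write $o(1)$ for a deterministic quantity which tends to $0$ with $\theta$, for fixed $A$, uniformly in $\ve$ and in the set of shells.
By Chebyshev's inequality, a random variable of variance $O(1/N)$ is likely to be within $\theta$ of its mean.

{\em Step 1: decoupling shell $0$.}
Let $\cG_0$ be generated by the paths of the particles outside shell $0$ and the contacts among them.
Mark each particle of shell $0$ with its path and its contacts with other shells.
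Contacts within a shell have no effect.
Given $\cG_0$, the marks form a Poisson process of intensity $NM_0\mathbf Q$.
Here $\mathbf Q$ is the law of the mark of one test particle, whose path $B$ is an independent Brownian motion with initial density $\beta$.
Write $\E_B$ for expectation over $B$ alone.
By \eqref{X} and \eqref{E2},
\begin{equation}\label{ONE}
\E_BX_{[0,t_0]}(B,\gamma)\le vC_0/N\quad\text{for every path }\gamma.
\end{equation}

Call a particle of shell $0$ {\em early} if it has a contact with another shell by time $t_1$.
Let $\cG$ be generated by $\cG_0$ and the marks of the early particles.
The set $S$ of particles from shell $1$ which are present at time $t_1$ is $\cG$-measurable, and $|S|=NAZ_1$.
Given $\cG$, the marks which are not early form a Poisson process of intensity at most $NM_0\mathbf Q$.
Hence, for any set $F$ of marks which depends measurably on $\cG$, it is likely that
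\begin{equation}\label{POI}
\#\{\text{particles of shell $0$, not early, with mark in $F$}\}\le NM_0(\mathbf Q(F)+\theta).
\end{equation}

{\em Step 2: negligible particles.}
Call a particle of shell $0$ {\em exceptional} if it is early or has a contact with a remote shell by time $t_0$.
Under $\mathbf Q$, this has probability at most
$$
Y=\sum_{\alpha\text{ remote}}\E_BX_{[0,t_0]}(B,B^\alpha)+\sum_{\alpha\text{ in shell }1}\E_BX_{[0,t_1]}(B,B^\alpha).
$$
By \eqref{X} and \eqref{E2}, with $b=\varphi_\ve*\beta$, we have $\E Y\le o(1)+v\theta A\|\beta\|_\infty=o(1)$.
Since $Y$ is a sum over a Poisson process of terms bounded as in \eqref{ONE}, its variance is at most $vC_0\E Y/N$.
So it is likely that $Y=o(1)$, and then that there are only $o(1)NM_0$ exceptional particles.

Let $D$ be the set of particles from shell $1$ which have a contact with a remote shell during $[t_1,t_0]$ or which lie outside the unit ball at time $t_1$.
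It is $\cG_0$-measurable.
Given the remote paths, $|D|$ is Poisson, of mean at most $NA(Y'+o(1))$, where
$$
Y'=\sum_{\alpha\text{ remote}}\E_{B'}X_{[t_1,t_0]}(B',B^\alpha)
$$
and $B'$ is an independent Brownian motion with initial density $\beta_1/A$.
Each term is $O(1/N)$, and $\E Y'=o(1)$ by \eqref{E1}.
So, in the same way, it is likely that $|D|=o(1)N$.

{\em Step 3: few predators.}
A particle of shell $0$ which is not exceptional and has no contact with $S$ by time $t_0$ is still present at that time.
It is likely that shell $0$ starts with at least $(1-\theta)NM_0$ particles.
So, by \eqref{ONE} and \eqref{POI}, it is likely that
$$
Z_0\ge1-vC_0|S|/N-o(1)=1-vC_0AZ_1-o(1).
$$
Since $A\eta=A^{-1/6}$, this gives the first implication.

{\em Step 4: many predators.}
Consider the event that at least $NA/4$ members of $S$ lie in the unit ball at time $t_1$.
This holds if $Z_1\ge1/2$ and $|D|\le NA/4$, and we work on it from now on.
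Let $S^*$ consist of the $\lceil NA/4\rceil$ members of $S$ nearest to the origin at time $t_1$.
This set is measurable for both $\cG$ and $\cF_{t_1}$.
The $\mathbf Q$-probability of having no contact with $S^*$ during $I$ is
$$
\Pi=\E_B\exp\Big\{-\sum_{\alpha\in S^*}X_I(B,B^\alpha)\Big\}.
$$
Given $\cF_{t_1}$, the paths $B^\alpha$ continue as independent Brownian motions.
By \eqref{ONE}, changing one of them changes $\Pi$ by at most $2vC_0/N$.
So the Efron--Stein inequality shows that $\Pi$ has conditional variance $O(1/N)$.

To bound the conditional mean, fix a path $\gamma$ and $\alpha\in S^*$, put $X=X_I(\gamma,B^\alpha)$, and take expectations given $\cF_{t_1}$.
By the Markov property, $\E X^2\le C_4\E X$, where
$$
C_4=1+2\ve^{-2}\int_0^\infty\sup_x\PP(|W_t-x|\le\ve)\,dt.
$$
This constant is finite because $d\ge3$, and it is independent of $\ve$ by scaling.
Hence
$$
\E e^{-X}\le\E e^{-X/C_4}\le1-\frac{\E X}{C_4}+\frac{\E X^2}{2C_4^2}\le\exp\Big\{-\frac{\E X}{2C_4}\Big\}.
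$$
By \eqref{X} and \eqref{E3}, we have $\E X\ge(vc_1/N)\int_Iq(t,\gamma_t)\,dt$.
Multiply over $\alpha\in S^*$, take $\gamma=B$ and use \eqref{E4} to obtain
$$
\E(\Pi\,|\,\cF_{t_1})\le C_1\big(vc_1A/8C_4\big)^{-4/3}.
$$
For large $A$ this is at most $\eta/2$, so it is likely that $\Pi\le\eta/2+\theta$.

All shells of class $2$ are remote.
Hence, up to time $t_0$, a non-exceptional particle of shell $0$ stays fresh for as long as it is present, and every member of $S^*\setminus D$ stays present.
So a non-exceptional particle which is present at time $t_0$ either has no contact with $S^*$ during $I$, or has a contact with $D$ during $I$.
By \eqref{ONE} and \eqref{POI}, it is likely that
$$
Z_0\le\Pi+vC_0|D|/N+o(1)\le\eta/2+o(1)\le\eta.
$$
This gives the second implication.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L4}]
The spatial marginal of $\mu_t^\ve$ is dominated by $N^{-1}\sum_\alpha\delta_{B_t^\alpha}$.
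This measure has mean density $P_tu_0\le H_t$ and converges in probability to its mean.
Also $\E\int m\,d\mu_t^\ve=\|\rho_0\|_1$.
These bounds give tightness.
Consider a limit in law along some sequence $\ve\to0$.
At each rational time it has a density $c(t)$, with $|c(t)|\le H_t$, and $c(0)$ is the given state.

{\em Step 1: a short time interval.}
Fix rationals $0<\tau\le s<t$ with $h=t-s\le1$.
Constants may depend on $\tau$ and on the initial state.
Join two particles, whether present or not, if they have a contact in $(s,t]$, and let $n_\alpha$ be the degree of $\alpha$ in this graph.
By Mecke's formula for Poisson processes and \eqref{X}, the degree of a typical particle, given its path, is Poisson of mean at most $vh\|H_\tau\|_\infty$.
Hence
\begin{equation}\label{DEG}
\E\sum_\alpha n_\alpha\le CNh,\qquad\E\sum_\alpha n_\alpha(n_\alpha-1)\le CNh^2.
\end{equation}

Let $g$ be a function on $\R^d\times\N$ with $|g|\le1$ which is Lipschitz in $x$, uniformly in $m$.
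Write $(g,\mu)$ for its integral against $\mu$.
For a particle $\alpha$ present at time $s$, let $y_\alpha$ be its mass at that time.
Define
$$
F_g=\frac1N\sum_\alpha g(B_t^\alpha,y_\alpha)+\frac1N\sum_{(\alpha,\alpha')}\big\{g(B_t^\alpha,y_\alpha+y_{\alpha'})-g(B_t^\alpha,y_\alpha)-g(B_t^{\alpha'},y_{\alpha'})\big\}.
$$
The first sum is over particles present at time $s$.
The second is over those pairs which are predator and prey at time $s$ and are joined by an edge.
Components of the graph with one or two vertices contribute equally to $F_g$ and to $(g,\mu_t^\ve)$.
The other components have in total at most $\sum_\alpha n_\alpha(n_\alpha-1)$ edges, and at most twice as many vertices.
So
\begin{equation}\label{CH}
|(g,\mu_t^\ve)-F_g|\le\frac7N\sum_\alpha n_\alpha(n_\alpha-1).
\end{equation}
Given $\cF_s$, terms of $F_g$ which have no particle in common are independent.
Hence
\begin{equation}\label{VAR}
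\E\,{\rm Var}(F_g\,|\,\cF_s)\le CN^{-2}\,\E\sum_\alpha(1+n_\alpha^2)=O(1/N).
\end{equation}

{\em Step 2: the collision rate.}
Consider a predator and a prey of masses $m,m'$, with Brownian paths $B,B'$ starting from $\xi,\xi'$.
Let $\zeta$ be the time of their first contact and set $z=\xi-\xi'$.
Apply the identity $1-e^{-\int_0^rV}=\int_0^rV_{r'}e^{-\int_{r'}^rV}dr'$ to the contact rate $V$.
The Markov property and scaling then give
$$
N\,\PP(\zeta\le r)=\frac1\kappa\int_0^r\!\!\int_{|w|\le1}p_{2r'}(\ve w-z)\,\psi_{(r-r')/\ve^2}(w)\,dw\,dr'.
$$
This is at most $C|z|^{2-d}$.
As $\ve\to0$, it converges to $\int_0^rp_{2r'}(z)\,dr'$, uniformly for $r\le1$ and $z$ bounded away from $0$.

Set $G_r(x)=P_{h-r}\{g(\cdot,m+m')-g(\cdot,m)-g(\cdot,m')\}(x)$.
At time $\zeta$, both particles lie within $\ve$ of their midpoint $\bar B=(B+B')/2$, and the process $\bar B$ is independent of $\zeta$.
By the Markov property at $\zeta$, the mean contribution of this pair to $N^2F_g$, through the second sum, is
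$$
\Psi_\ve=\int_0^h\big(\E G_r(\bar B_r)+O(\ve)\big)\,N\,\PP(\zeta\in dr).
$$
The functions $r\mapsto\E G_r(\bar B_r)$ are bounded and equicontinuous.
So, uniformly in $m$, $m'$ and in $z$ bounded away from $0$,
$$
\Psi_\ve\to\Psi:=\int_0^hp_{2r}(z)\,\E G_r(\bar B_r)\,dr=\int_0^h\!\!\int p_r(x-\xi)p_r(x-\xi')G_r(x)\,dx\,dr.
$$
Now $\E(F_g|\cF_s)$ is the sum of $(P_hg,\mu_s^\ve)$ and the integral of $\Psi_\ve$ against $\mu_s^\ve\otimes\mu_s^\ve$ over predator--prey pairs.
Both $|\Psi_\ve|$ and $|\Psi|$ are at most $C|z|^{2-d}$, and $H_s$ is bounded and integrable.
So pairs with $|z|\le r_0$ contribute $O(r_0^2)$ in mean, both before and after the limit.
Away from $z=0$, the function $\Psi$ is bounded and continuous.
It follows that, jointly in law with $\mu^\ve$,
\begin{equation}\label{PIC}
\E(F_g|\cF_s)\to(g,\Xi_hc(s)),\qquad\Xi_hc:=P_hc+\int_0^hP_{h-r}Q(P_rc)\,dr,
\end{equation}
where $Q$ is formed with the kernel $k_0$.

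{\em Step 3: identification of the limit.}
The bound \eqref{CH} does not depend on $g$.
Apply \eqref{DEG}--\eqref{PIC} to finitely many functions $g$ at once, and let this family increase to a countable one which determines the total variation norm.
By Fatou's lemma and monotone convergence,
$$
\E\|c(s+h)-\Xi_hc(s)\|_1\le Ch^2.
$$
From \eqref{MILD} and \eqref{LIP}, we also have $\|\Xi_hc(s)-\Theta_hc(s)\|_1\le Ch^2$.
Given a rational $T>\tau$, divide $[\tau,T]$ into equal steps of length $h$ and use \eqref{FLOW} to add up the errors.
This gives $\E\|c(T)-\Theta_{T-\tau}c(\tau)\|_1=O(h)$.
Hence, almost surely, $c(T)=\Theta_{T-\tau}c(\tau)$ for all rationals $0<\tau<T$.
So $c$ extends to a solution on $(0,\infty)$.

It remains to treat $t=0$.
Take $s=0$ in the definition of the graph.
Then $(g,\mu_t^\ve)$ differs from the first sum in $F_g$ by at most $2N^{-1}\sum_\alpha n_\alpha$.
By \eqref{X}, this has mean at most $2v\int_0^t\|H_r\|_2^2\,dr$.
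Passing to the limit as before, and using \eqref{H},
$$
\E\|c(t)-P_tc(0)\|_1\le2v\int_0^t\|H_r\|_2^2\,dr\to0\quad\text{as }t\to0.
$$
Since $|Q(c)|\le\frac32H^2$ is integrable, we can let $\tau\to0$ along a suitable sequence in the mild equation started at time $\tau$.
This shows that \eqref{MILD} holds almost surely.
\end{proof}

\end{document}
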